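\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\slo}[1]{{\rm sl}_{#1}(F)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Trace zero matrices as polynomial values]{Trace zero finitary matrices are values of multilinear polynomials: a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16R10, 16S50}
\keywords{Multilinear polynomial, finitary matrices, weighted shift, L'vov-Kaplansky conjecture.}

\begin{document}

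\begin{abstract}
Vitas proved that a nonzero multilinear polynomial $f$ over an infinite field $F$ attains every trace zero $d\times d$ matrix, padded with zeros, as a value on $M_s(F)$ for a suitable $s$. We give a short proof. All variables but one are replaced by weighted shifts along paths of different lengths, and the last variable is found by back substitution. The argument gives an explicit $s$, covers Vitas's admissible partially commutative polynomials, and extends to finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. A \emph{multilinear polynomial} of degree $n$ is an element
\[
f=\sum_{\sigma\in S_n}\lambda_\sigma X_{\sigma(1)}\cdots X_{\sigma(n)},\qquad \lambda_\sigma\in F,
\]
of the free algebra $F\langle X_1,\ldots,X_n\rangle$. Its \emph{image} $f(A)$ in an algebra $A$ is the set of its values on $A^n$. According to the L'vov-Kaplansky conjecture, $f(M_d(F))$ should always be a vector space; see \cite{KBMRY} for a survey. If so, it contains the space $\slo{d}$ of trace zero matrices unless all values of $f$ are scalar.

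In \cite{Vi21}, Vitas showed that trace zero matrices are indeed attained if one may pass to a larger matrix algebra. We give a new proof of his theorem, with an explicit size. Throughout, $M_d(F)$ is identified with the upper left corner of $M_s(F)$ for $s\geq d$.

\begin{theorem}\label{intro}
Let $F$ be an infinite field, let $d\in\N$, and let $f$ be a nonzero multilinear polynomial of degree $n$. Then $\slo{d}\subseteq f(M_s(F))$ for
\[
s=(d+1)\big((d+2)(n-1)+1\big).
\]
\end{theorem}

The union $M_\infty(F)$ of the algebras $M_s(F)$ is the algebra of \emph{finitary matrices}, so we also recover \cite[Corollary 1.2]{Vi21}.

\begin{corollary}
If $f$ is a nonzero multilinear polynomial over an infinite field $F$, then $f(M_\infty(F))$ contains every finitary matrix of trace zero.
\end{corollary}

The proof in \cite{Vi21} eliminates the variables one at a time, and a class of partially commutative polynomials is introduced to carry the induction. More recently, Vitas \cite{Vi26} proved the L'vov-Kaplansky conjecture over $\mathbb C$ for all matrix sizes that are large in terms of $n$. For $F=\mathbb C$ this is much stronger than the inclusion above, and we do not reprove it. Its proof uses Weyl matrices and a result of Evertse on linear equations in roots of unity.

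Our argument can be seen on the commutator. If $x=\sum_p e_{p,p+1}$ is a shift, then
\[
[x,e_{p,p-1}]=e_{p-1,p-1}-e_{pp}.
\]
A telescoping sum therefore pushes $e_{00}$ along its diagonal, in either direction. Suppose that this happens in a rectangular block whose rows and columns are indexed by two intervals of different lengths, both centered at $0$. Then in one of the two directions the remainder falls off the edge of the block, and $e_{00}$ is left as a commutator with $x$. The same works for any $f$ once the shifts are given generic weights.

Several ingredients have precedents. Fixing all variables but one at block diagonal matrices, and treating each off-diagonal block separately, is the idea of \cite[Proposition 2.1]{Vi26}, which is the closest earlier argument. There the linear maps on these blocks are made bijective by a determinant argument, which starts from an invertible value of an auxiliary polynomial. With such a value and Lemma \ref{hollow} below, that argument would also lead to the inclusion in Theorem \ref{intro} for some $s$. The intervals of different lengths make both the invertible value and the determinants unnecessary. Substituting weighted shifts and solving along diagonals is the method of Fagundes \cite{Fa} for strictly upper triangular matrices; see also \cite[Section 5]{FK}. The reduction to matrices with zero diagonal is classical and is used in \cite{Vi21} as well.

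Section \ref{s2} recalls the more general polynomials of \cite{Vi21}. Our proof does not depend on them, but it handles them with little extra work, so in Section \ref{s3} we prove the general result \cite[Theorem 3.5]{Vi21}. A reader interested only in Theorem \ref{intro} may ignore every $\alpha$, $U_\omega$ and $u_\omega$ below.

\section{Admissible polynomials}\label{s2}

Let $\Omega$ be a finite set. Adjoin to $X_1,\ldots,X_n$ variables $U_\omega$, $\omega\in\Omega$, subject only to the relations $U_\omega U_{\omega'}=U_{\omega'}U_\omega$. For a map $\alpha\colon\Omega\to\{1,\ldots,n\}$, let $X_\ell^\alpha$ be the result of applying to $X_\ell$ all the derivations $[U_\omega,\,\cdot\,]$ with $\alpha(\omega)=\ell$. These derivations commute, so their order does not matter.

\begin{definition}
An \emph{admissible polynomial} is a polynomial
\begin{equation}\label{adm}
f=\sum_{\sigma\in S_n}\sum_{\alpha}\lambda_{\sigma,\alpha}\,X^\alpha_{\sigma(1)}\cdots X^\alpha_{\sigma(n)},\qquad \lambda_{\sigma,\alpha}\in F.
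\end{equation}
Its \emph{image} $f(A)$ consists of the values $f(x_1,\ldots,x_n;u)$, where $x_\ell\in A$ and $u=(u_\omega)$ is a family of pairwise commuting elements of $A$.
\end{definition}

This is \cite[Definition 2.1]{Vi21}, with a partition of $\Omega$ recorded as a map. For $\Omega=\emptyset$ we get the multilinear polynomials. Note that $f$ is linear in each $X_\ell$ and that $f(M_s(F))$ is closed under similarity.

We will only substitute diagonal matrices for the $U_\omega$. Commutation with a diagonal matrix $w$ just rescales each matrix unit:
\begin{equation}\label{scale}
[w,e_{ab}]=(w_{aa}-w_{bb})\,e_{ab}.
\end{equation}
The familiar staircase substitution therefore isolates any coefficient of $f$.

\begin{lemma}\label{stair}
Let $f$ be as in \eqref{adm}, and fix $\sigma$ and $\alpha$. Let $r_0,\ldots,r_n$ be distinct indices and put $x_{\sigma(t)}=e_{r_{t-1}r_t}$ for $t=1,\ldots,n$. Then there are diagonal matrices $u_\omega$ such that $f(x_1,\ldots,x_n;u)=\lambda_{\sigma,\alpha}\,e_{r_0r_n}$.
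\end{lemma}

\begin{proof}
If $\alpha(\omega)=\sigma(t)$, take $u_\omega=e_{r_0r_0}+\cdots+e_{r_{t-1}r_{t-1}}$. By \eqref{scale}, $[u_\omega,x_\ell]$ is $x_\ell$ for $\ell=\alpha(\omega)$ and is $0$ otherwise. Hence only the terms belonging to $\alpha$ survive, and in them $X_\ell^\alpha$ takes the value $x_\ell$. The only ordering of $x_1,\ldots,x_n$ with nonzero product is $x_{\sigma(1)}\cdots x_{\sigma(n)}=e_{r_0r_n}$.
\end{proof}

\section{Main theorem}\label{s3}

A matrix is \emph{hollow} if its diagonal is zero. We begin with \cite[Lemma 3.1]{Vi21}, a variant of Fillmore's theorem \cite{Fi}. As in Borobia's proof of that theorem \cite{Bo}, two explicit similarities replace the usual induction.

\begin{lemma}\label{hollow}
Over any field, every $a\in\slo{d}$ is similar in $M_{d+1}(F)$ to a hollow matrix.
\end{lemma}

\begin{proof}
We may assume that $a$ is a direct sum of companion matrices. Let $v\in F^d$ have $v_i=1$ if $a_{ii}\neq0$, and $v_i=0$ otherwise. Each companion block has at most one nonzero diagonal entry, so $(av)_iv_i=a_{ii}$ for all $i$. Thus $a-avv^\intercal$ is hollow and $v^\intercal av=\tr(a)=0$. It remains to note that
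\[
g\begin{pmatrix}a&0\\0&0\end{pmatrix}g^{-1}
=\begin{pmatrix}a-avv^\intercal&av\\ *&v^\intercal av\end{pmatrix}
\quad\text{for}\quad
g=\begin{pmatrix}{\rm I}&0\\v^\intercal&1\end{pmatrix}\begin{pmatrix}{\rm I}&-v\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F$ be an infinite field, let $d\in\N$, and let $f$ be a nonzero admissible polynomial as in \eqref{adm}. Then $\slo{d}\subseteq f(M_s(F))$ for $s=(d+1)\big((d+2)(n-1)+1\big)$.
\end{theorem}

\begin{proof}
Put $m=n-1$. Index the rows and columns of $M_s(F)$ by the $s$ pairs of integers
\[
(i,p),\qquad 1\leq i\leq d+1,\quad -im\leq p\leq im,
\]
listing $(1,0),\ldots,(d+1,0)$ first. Write $e^{ij}_{pq}$ for the matrix unit in row $(i,p)$ and column $(j,q)$, and set $e^{ij}_{pq}=0$ if either pair is out of range. A \emph{weighted shift} is a linear combination of the units $e^{ii}_{p,p+1}$.

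For weighted shifts $x_1,\ldots,x_m$ and diagonal matrices $u_\omega$, consider the linear map
\[
L(y)=f(x_1,\ldots,x_m,y;u),\qquad y\in M_s(F).
\]
We will choose them so that $e^{ij}_{00}\in\im L$ whenever $i\neq j$. Then the subspace $\im L\subseteq f(M_s(F))$ contains all hollow matrices in $M_{d+1}(F)$, and the theorem follows from Lemma \ref{hollow}.

Let $K$ be the nonempty set of those $k\in\{0,\ldots,m\}$ for which some nonzero coefficient $\lambda_{\sigma,\alpha}$ has $\sigma(k+1)=n$. The corresponding term of $L(y)$ has $k$ weighted shifts to the left of $y$ and $m-k$ to the right; by \eqref{scale}, the $u_\omega$ only change the weights and rescale the entries of $y$. A weighted shift on the left lowers the row index by one, and a weighted shift on the right raises the column index by one. Hence
\begin{equation}\label{key}
L\big(e^{ij}_{p,p-m}\big)=\sum_{k\in K}c^{ij}_{pk}\,e^{ij}_{p-k,p-k},
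\end{equation}
where the $c^{ij}_{pk}$ are polynomials in the entries of $x_1,\ldots,x_m$ and the $u_\omega$.

If $i\neq j$, $k\in K$, and both units $e^{ij}_{p,p-m}$ and $e^{ij}_{p-k,p-k}$ are nonzero, then $c^{ij}_{pk}$ is a nonzero polynomial. Indeed, choose $\lambda_{\sigma,\alpha}\neq0$ with $\sigma(k+1)=n$, and apply Lemma \ref{stair} to the $n+1$ distinct indices
\[
(i,p-k),\ (i,p-k+1),\ \ldots,\ (i,p),\quad (j,p-m),\ (j,p-m+1),\ \ldots,\ (j,p-k).
\]
In that substitution $x_n=e^{ij}_{p,p-m}$, the other $x_\ell$ are weighted shifts, and $c^{ij}_{pk}$ takes the value $\lambda_{\sigma,\alpha}$. Since $F$ is infinite, we can fix $x_1,\ldots,x_m$ and $u$ so that none of these finitely many polynomials vanishes.

Suppose that $i>j$, and let $k=\max K$. For $0\leq q\leq jm$ the units $e^{ij}_{qq}$ and $e^{ij}_{q+k,q+k-m}$ are nonzero, because
\[
0\leq q\leq q+k\leq im\qquad\text{and}\qquad -m\leq q+k-m\leq q\leq jm.
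\]
So \eqref{key} with $p=q+k$ expresses $e^{ij}_{qq}$ as a linear combination of a value of $L$ and units $e^{ij}_{rr}$ with $r>q$. These units are zero for $r>jm$, so descending induction on $q$ gives $e^{ij}_{00}\in\im L$.

Suppose that $i<j$, and let $k=\min K$. For $-im\leq q\leq0$ the same two units are nonzero, because
\[
-im\leq q\leq q+k\leq m\qquad\text{and}\qquad -jm\leq q+k-m\leq q\leq0.
\]
Now \eqref{key} expresses $e^{ij}_{qq}$ through a value of $L$ and units $e^{ij}_{rr}$ with $r<q$. These are zero for $r<-im$, so ascending induction on $q$ gives $e^{ij}_{00}\in\im L$.
\end{proof}

Theorem \ref{intro} is the case $\Omega=\emptyset$. We end with an extension that is not needed for it.

\begin{remark}
With a larger $s$, Theorem \ref{main} also holds for finite $F$. The size of the field was used only to find a point at which the product $C$ of the above nonzero polynomials $c^{ij}_{pk}$ does not vanish. Inside an algebraic closure of $F$, take finite extensions $F_1,\ldots,F_{d+1}$ of pairwise coprime degrees, each with more than $\deg C$ elements. Then $C$ is nonzero at some point for which the entries in the $i$th diagonal block lie in $F_i$, for every $i$.

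Attach a copy of the $F$-space $F_i$ to each index $(i,p)$, and let these entries act by multiplication. An entry of $y$ in row $(i,p)$ and column $(j,q)$ is now an element $z$ of ${\rm Hom}_F(F_j,F_i)$. For $i\neq j$ this is a vector space over the field $F_i\otimes_FF_j\cong F_iF_j$. Formula \eqref{key} remains valid with $z$ placed in front of each matrix unit, and the nonzero scalars $c^{ij}_{pk}\in F_iF_j$ act bijectively. The same two inductions give $ze^{ij}_{00}\in\im L$ for all $z$ and all $i\neq j$. Choose $F$-bases of the $F_i$, and list first one basis vector from each of the copies at $(1,0),\ldots,(d+1,0)$. Then $\im L$ again contains all hollow matrices in $M_{d+1}(F)$, and Lemma \ref{hollow} applies.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bo} A.\ Borobia, Fillmore Theorem for integers, arXiv:1704.08037.

\bibitem{Fa} P.\ S.\ Fagundes, The images of multilinear polynomials on strictly upper triangular matrices, {\em Linear Algebra Appl.} \textbf{563} (2019), 287--301.

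\bibitem{FK} P.\ Fagundes, P.\ Koshlukov, Images of multilinear graded polynomials on upper triangular matrix algebras, arXiv:2205.10698.

\bibitem{Fi} P.\ A.\ Fillmore, On similarity and the diagonal of a matrix, {\em Amer. Math. Monthly} \textbf{76} (1969), 167--169.

\bibitem{KBMRY} A.\ Kanel-Belov, S.\ Malev, L.\ Rowen, R.\ Yavich, Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov-Kaplansky conjecture, {\em SIGMA} \textbf{16} (2020), Paper No.\ 071, 61 pp.

\bibitem{Vi21} D.\ Vitas, Images of multilinear polynomials in the algebra of finitary matrices contain trace zero matrices, {\em Linear Algebra Appl.} \textbf{626} (2021), 221--233; arXiv:2108.00539.

\bibitem{Vi26} D.\ Vitas, Asymptotic L'vov-Kaplansky conjecture, preprint (2026), arXiv:2612.07291.

\end{thebibliography}
\end{document}
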